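\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ps}{\mathsf{p}}
\DeclareMathOperator{\He}{He}

\begin{document}

\title{Moments of the Gaussian $\beta$ ensembles and all orders of the large-$N$ expansion from a Brownian excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moments of the Gaussian $\beta$ ensemble are evaluated in closed form for every $N$ and every $\beta>0$. The $2p$-th moment is the $p$-th Catalan number times the mean of one Hermite polynomial, whose arguments involve two functionals of a Brownian excursion. A formula of the same type gives every term in the $1/N$ expansion of the resolvent, and with it we prove the conjecture of Witte and Forrester on the form of these terms. Both formulas come from a solution of the full hierarchy of loop equations, to all orders and in any number of variables, as an average over independent Feller diffusions. The duality $\beta\leftrightarrow4/\beta$ and the case $\beta=2$ yield two identities in law for the excursion, the second of which extends the Gaussian identity of Gorin and Shkolnikov.
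\end{abstract}

\maketitle

\section{Introduction}

The Gaussian $\beta$ ensemble is the distribution on $\mathbb R^N$ with density proportional to
\begin{equation}\label{pdf}
 \prod_{i=1}^N e^{-\kappa\lambda_i^2/2}\prod_{1\le i<j\le N}|\lambda_i-\lambda_j|^{2\kappa},\qquad \kappa=\beta/2>0 .
\end{equation}
Its moments $m_{2p}=\langle\sum_i\lambda_i^{2p}\rangle$ link random matrices to the enumeration of maps and to the topological expansion of matrix models. They were evaluated for $\beta=2$ by Harer and Zagier \cite{HZ}, and explicit sums and recurrences are also known for $\beta=1,4$ \cite{GJ,Le}.

For general $\beta$ the moments are polynomials in $N$ and $1/\beta$ \cite{DE}, which count one-face maps with a weight measuring non-orientability \cite{LC}. They can be written as sums over partitions using Jack polynomials \cite{Ok}, or over labelled maps using the tridiagonal model \cite{Bu}. For even $\beta$ the density satisfies a linear differential equation of order $\beta+1$ \cite{RF}. The $1/N$ expansion of the resolvent has been computed from the loop equations one order at a time \cite{BMS,MMPS,WF}, as far as $N^{-6}$, with correlators in more and more variables entering as the order grows. Our purpose is to replace these computations by closed formulas.

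Let $\ex$ be a standard Brownian excursion on $[0,1]$. For parameters $\ve_1,\ve_2$ put
\begin{equation}\label{Zdef}
 H(u)=\frac12\int_0^u\frac{dv}{\ex(v)},\qquad \xi=\ve_1H+\ve_2\ex,\qquad Z_1=\int_0^1\xi(u)\,du,\qquad Z_2=\int_0^1\xi(u)^2\,du .
\end{equation}
Let $\chi_d$ be a chi variable with $d$ degrees of freedom, independent of $\ex$. Write $C_p=(2p)!/(p!(p+1)!)$ for the Catalan numbers, and define Hermite polynomials by
\[
 \sum_{n\ge0}\He_n(u;v)\frac{s^n}{n!}=e^{su-s^2v/2}.
\]
We prove in Theorem \ref{Tmom} that for all $N$, $\beta$ and $p$,
\begin{equation}\label{main}
 m_{2p}=C_p\;\E\,\He_{p+1}\Big(N+\frac12-\frac1\beta+\chi_{2p+1}Z_1\,;\,Z_2\Big),\qquad (\ve_1,\ve_2)=\Big(\frac2\beta,-1\Big).
\end{equation}
The matrix size enters only as a shift of the argument, so the $1/N$ expansion of \eqref{main} is given by the binomial theorem.

There is a companion formula for the resolvent $W_1(x)=\langle\sum_i(x-\lambda_i)^{-1}\rangle$. As in \cite{WF}, multiply the eigenvalues by $\sqrt{g/N}$ and write
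\begin{equation}\label{expn}
 \frac gN W_1(x)\sim\sum_{l\ge0}\Big(\frac{g}{\sqrt\kappa N}\Big)^lW_1^l(x),\qquad y=\sqrt{x^2-4g},\qquad h=\sqrt\kappa-\frac1{\sqrt\kappa}.
\end{equation}
We treat this as a series in $1/x$ whose coefficients are polynomials in $1/N$. It is also a true asymptotic expansion \cite{BG}. The leading term is $W_1^0=(x-y)/2$, and Theorem \ref{Tres} gives all the others:
\begin{equation}\label{mainW}
 W_1^l(x)=\frac{C_{l-1}}{y^{2l-1}}\;\E\,\He_l\Big(\frac xy\,\chi_{2l-1}Z_1+\frac h2\,;\,Z_2\Big),\qquad (\ve_1,\ve_2)=(\kappa^{-1/2},-\kappa^{1/2}).
\end{equation}
From their results for $l\le6$, Witte and Forrester conjectured the precise form of $W_1^l$ as a function of $x$, $y$ and $h$ \cite[Conjecture 1]{WF}. Marchal \cite{Ma} proved the conjectured decay at infinity and treated the coefficients of $h^l$, $h^{l-2}$ and $h^0$. We prove the whole conjecture in Theorem \ref{Tform}, and we identify the leading coefficients of the polynomials that occur in it. We do not settle their second conjecture, which places certain zeros on the circle $|\kappa|=1$.

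The closest precedent for \eqref{main} is at the soft edge. Gorin and Shkolnikov \cite{GS} expressed the Laplace transform of the limiting edge density through the area of a Brownian excursion and the integral of its squared local time. By Jeulin's theorem their functional is a multiple of $Z_1$; this use of Jeulin's theorem is due to Hariya \cite{Ha}. Further Brownian formulas at the edge are given in \cite{GXZ,Xu}. All of these concern the limit $N\to\infty$. Formula \eqref{main} shows that the same excursion describes the moments exactly at finite $N$, once the second functional $Z_2$ is included.

In \S2 we reduce the loop equations to one linear partial differential equation, and solve it to all orders by a Feynman--Kac formula (Theorem \ref{TFK}). This determines the expansion of every multipoint correlator. In \S3 we specialise to one variable and obtain the resolvent, the moments and the smoothed densities. In \S4 we read the formulas in the other direction, and deduce identities in law for the excursion.

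\section{The loop equations and their solution to all orders}

\subsection{The moments as polynomials}
It is convenient to use three homogeneous parameters $\mu,\ve_1,\ve_2$, and to set
\[
 Q=\ve_1+\ve_2,\qquad S=-\ve_1\ve_2 .
\]
We call $(\mu,\ve_1,\ve_2)=(N,1/\kappa,-1)$ the \emph{physical values}. A homogeneous polynomial in $\mu,\ve_1,\ve_2$ that vanishes at all physical values is zero. Write $\ps_k=\sum_i\lambda_i^k$. The following facts are known \cite{DE,LC}, and we include the short proof.

\begin{lemma}\label{Lpoly}
For each list $I=(k_1,\dots,k_n)$ there is a unique polynomial $M(I)$, homogeneous of degree $n+\frac12\sum k_j$ in $\mu,\ve_1,\ve_2$, which equals $\langle\ps_{k_1}\cdots\ps_{k_n}\rangle$ at the physical values. (It is zero if $\sum k_j$ is odd.) It is a polynomial in $\mu,Q,S$ with nonnegative coefficients, and it is divisible by $\mu$ if $n\ge1$.

Let $\nu_p$ be the coefficient of $\mu^1$ in $M(2p)$. Then every monomial $Q^{p-2j}S^j$, $0\le 2j\le p$, has a positive coefficient in $\nu_p$.
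\end{lemma}

\begin{proof}
Integration by parts in \eqref{pdf} along the vector field $\ps_{k_1}\cdots\ps_{k_n}\sum_i\lambda_i^k\,\partial/\partial\lambda_i$ gives the loop equations
\begin{equation}\label{loop}
 M(k+1,I)=\sum_{a+b=k-1}M(a,b,I)+kQ\,M(k-1,I)+S\sum_{j=1}^nk_j\,M(k+k_j-1,I\setminus k_j)
\end{equation}
at the physical values. Together with $M(0,I)=\mu M(I)$ and $M(\emptyset)=1$, they define polynomials of the stated kind, by induction on $\sum k_j$. For $p\ge2$ they give, coefficient by coefficient,
\[
 M(2p)\ \ge\ (2p-1)Q\,M(2p-2)+M(1,2p-3),\qquad M(1,2p-3)=(2p-3)S\,M(2p-4).
\]
Since $\nu_0=1$ and $\nu_1=Q$, the last assertion follows by induction on $p$.
\end{proof}

From now on $m_{2p}$ denotes the polynomial $M(2p)$, and $\langle\cdot\rangle$ denotes the linear functional $\ps_{k_1}\cdots\ps_{k_n}\mapsto M(I)$. For a power series $F$ in $\ve_1,\ve_2$ we write $F^{(l)}$ for its homogeneous part of degree $l$.

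By homogeneity, the values $(g,\,g/(\kappa N),\,-g/N)$ correspond to multiplying each eigenvalue by $\sqrt{g/N}$ and each trace by $g/N$. So the expansion in $\ve_1,\ve_2$ is the $1/N$ expansion. In particular, if $W(x)=\sum_pm_{2p}x^{-2p-1}$, then
\begin{equation}\label{dict}
 W_1^l=W^{(l)}\quad\text{at}\quad(\mu,\ve_1,\ve_2)=(g,\kappa^{-1/2},-\kappa^{1/2}),\quad\text{where } Q=-h,\ S=1 .
\end{equation}

\subsection{A closed linear equation}
Fix $n\ge1$. For variables $x=(x_1,\dots,x_n)$ and $\eta=(\eta_1,\dots,\eta_n)$, define the formal series in $\eta_a$ and $1/x_a$
\begin{equation}\label{Kdef}
 K(x,\eta)=\Big\langle\exp\sum_{j\ge1}\frac{\ve_2^{j-1}}{j}\sum_i r(\lambda_i)^j\Big\rangle,\qquad r(\lambda)=\sum_{a=1}^n\frac{\eta_a}{x_a-\lambda}.
\end{equation}
At the physical values $K=\langle\prod_i(1+r(\lambda_i))\rangle$, which is the average of a ratio of two products of $n$ characteristic polynomials. Its coefficient of $\eta_1\cdots\eta_n$ is the Stieltjes transform of the $n$-point correlation function. Hence $K$ determines all the connected correlators $W_n$ of \cite{WF}. For $n=1$ we have $W=\partial_\eta K|_{\eta=0}$.

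We write $\partial_a=\partial/\partial\eta_a$, $D=\sum_a\partial/\partial x_a$ and $|\eta|=\sum_a\eta_a$.

\begin{theorem}\label{TPDE}
We have $K(x,0)=1$ and
\begin{equation}\label{PDE}
 \ve_1DK=\sum_{a=1}^n\eta_a\Big(\partial_a^2-(x_a-\ve_2|\eta|)\,\partial_a+\mu\Big)K .
\end{equation}
\end{theorem}

\begin{proof}
Give $\mu,\ve_1,\ve_2$ weight $1$, each $x_a$ weight $\frac12$, and each $\eta_a$ weight $-\frac12$. Then $K$ has weight $0$ and both sides of \eqref{PDE} have weight $\frac12$. It is therefore enough to treat the physical values.

Put $r_i=r(\lambda_i)$ and $\Pi=\prod_i(1+r_i)$. Let $\Pi_i$ and $\Pi_{ij}$ be this product with the indicated factors omitted, and let $v_i=r_i\Pi_i$. Each coefficient of the series $v_i$ is a polynomial in the eigenvalues, so integration by parts gives
\begin{equation}\label{ibp}
 \Big\langle\sum_i\frac{\partial v_i}{\partial\lambda_i}+\kappa\sum_{i\ne j}\frac{v_i-v_j}{\lambda_i-\lambda_j}-\kappa\sum_i\lambda_iv_i\Big\rangle=0 .
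\end{equation}
The first sum is $-D\Pi$. Since $v_i-v_j=(r_i-r_j)\Pi_{ij}$, the second sum is
\[
 \sum_a\eta_a\sum_{i\ne j}\frac{\Pi_{ij}}{(x_a-\lambda_i)(x_a-\lambda_j)}=\sum_a\eta_a\partial_a^2\Pi .
\]
The third sum is $\sum_a\eta_ax_a\partial_a\Pi-|\eta|\sum_i\Pi_i$, and $\sum_i\Pi_i=N\Pi-\sum_a\eta_a\partial_a\Pi$. Substituting in \eqref{ibp} and dividing by $\kappa$ gives \eqref{PDE}.
\end{proof}

\begin{remark}
This use of integration by parts goes back to Aomoto \cite{Ao}. For $n=1$, equation \eqref{PDE} is a generating function form of a Gaussian case of Forrester's differential-difference system for Selberg correlation integrals \cite{Fo,FR}.
\end{remark}

Now let $\mu>0$ and $x_a>2\sqrt\mu$, and put $y_a=\sqrt{x_a^2-4\mu}$ and $w_a=(x_a-y_a)/2$.

\begin{lemma}\label{Lalg}
The series $K^{(l)}$ is the large $x$ expansion of $e^{\sum_aw_a\eta_a}P_l(\eta)$, where $P_l$ is a polynomial in $\eta$ whose coefficients are algebraic functions of $x$, smooth for $x_a>2\sqrt\mu$. These functions satisfy \eqref{PDE} order by order, with $P_0=1$ and $P_l(0)=0$ for $l\ge1$.
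\end{lemma}

\begin{proof}
Let $\mathcal L=\sum_a\eta_a(\partial_a^2-x_a\partial_a+\mu)$. Equation \eqref{PDE} reads
\begin{equation}\label{rec}
 \mathcal LK^{(0)}=0,\qquad \mathcal LK^{(l)}=\Big(\ve_1D-\ve_2|\eta|\sum_a\eta_a\partial_a\Big)K^{(l-1)} .
\end{equation}
Since $w_a^2-x_aw_a+\mu=0$, conjugation by $e^{\sum w_a\eta_a}$ turns $\mathcal L$ into $\sum_a\eta_a(\partial_a^2-y_a\partial_a)$. On polynomials without constant term this operator is triangular, and its diagonal entry on $\eta^{\mathbf j}$ is $-\sum_aj_ay_a\ne0$. So \eqref{rec} has a solution of the stated form. The coefficients of $P_l$ are polynomials in $x_a$, $y_a^{\pm1}$ and the quantities $(\sum_aj_ay_a)^{-1}$.

To identify this solution with $K^{(l)}$, consider series $\sum_{\mathbf j}k_{\mathbf j}\,\eta^{\mathbf j}/\mathbf j!$ with $k_{\mathbf j}=\sum_{d\ge d_0}k_{\mathbf j,d}$. Here $k_{\mathbf j,d}$ is a rational function of $x$, homogeneous of degree $-d$, and $d_0$ does not depend on $\mathbf j$. Both $K^{(l)}$ and the large $x$ expansion of our solution are of this type. If such a series has $k_{\mathbf0}=0$ and is annihilated by $\mathcal L$, then
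\[
 \sum_aj_a\big(k_{\mathbf j+e_a}-x_ak_{\mathbf j}+\mu k_{\mathbf j-e_a}\big)=0 ,
\]
where $e_a$ is the $a$-th unit vector. If $d$ were minimal with some $k_{\mathbf j,d}\ne0$, the terms of degree $1-d$ would give $(\sum_aj_ax_a)k_{\mathbf j,d}=0$, which is impossible. So the series is zero, and the lemma follows by induction on $l$.
\end{proof}

From here on $K^{(l)}$ denotes the function given by Lemma \ref{Lalg}.

\subsection{The Feynman--Kac formula}
Let $X_1,\dots,X_n$ be independent Feller diffusions,
\[
 dX_a=\sqrt{2X_a}\,dB_a,\qquad X_a(0)=\eta_a\ge0 ,
\]
absorbed at $0$. Their sum $|X|$ is again a Feller diffusion, and it dies out at an almost surely finite time $\tau$.

\begin{theorem}\label{TFK}
Let $\mu>0$, $x_a>2\sqrt\mu$ and $\eta_a\ge0$. Then $K=e^{\varphi}\Psi$, where $\varphi=\frac12\sum_ax_a\eta_a-\frac14\ve_2|\eta|^2$ and
\begin{equation}\label{FK}
 \Psi=\E\exp\Big(-\sum_{a=1}^n\int_0^\infty X_a(s)\Big[\tfrac14\big(x_a-\ve_1s-\ve_2|X(s)|\big)^2-\mu+\tfrac12Q\Big]ds\Big).
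\end{equation}
This is an identity of power series in $\ve_1,\ve_2$. The exponential is expanded before the mean is taken, and each of its coefficients is integrable.
\end{theorem}

\begin{proof}
Define $\Psi=e^{-\varphi}K$. We have $\partial_a\varphi=\frac12(x_a-\ve_2|\eta|)$, $\partial_a^2\varphi=-\frac12\ve_2$ and $D\varphi=\frac12|\eta|$. Thus \eqref{PDE} becomes
\begin{equation}\label{Sch}
 \ve_1D\Psi=\sum_a\eta_a(\partial_a^2-V_a)\Psi,\qquad V_a(x,\eta)=\tfrac14(x_a-\ve_2|\eta|)^2-\mu+\tfrac12Q ,
\end{equation}
with $\Psi(x,0)=1$. By Lemma \ref{Lalg}, each $D^j\Psi^{(l)}$ is $e^{-\sum y_a\eta_a/2}$ times a polynomial in $\eta$, and so is bounded for $\eta_a\ge0$.

Write $x-\ve_1s$ for the vector with entries $x_a-\ve_1s$, and expand functions of it by Taylor's formula in $\ve_1$. Set
\[
 Y_s=\exp\Big(-\sum_a\int_0^sX_a(t)\,V_a(x-\ve_1t,X(t))\,dt\Big)\,\Psi(x-\ve_1s,X(s)).
\]
The generator of $X$ is $\sum_a\eta_a\partial_a^2$. By It\^o's formula and \eqref{Sch}, each coefficient $\mathcal Y_s$ of the power series $Y_s$ is a continuous local martingale. For $s\ge\tau$, $Y_s$ is the exponential in \eqref{FK}. It remains to show that $\E\,\mathcal Y_\tau=\mathcal Y_0$.

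The constant term of $V_a$ is $y_a^2/4$. With $\gamma^2=\min_ay_a^2/2$ and $X_s^*=\sup_{t\le s}|X(t)|$, there is therefore a constant $A$ such that
\[
 |\mathcal Y_s|\le A\,(1+s+X_s^*)^A\exp\Big(-\frac{\gamma^2}2\int_0^s|X|\Big).
\]
The Burkholder--Davis--Gundy inequality gives $\|X_s^*\|_q\le A_q(1+s)$ for every $q$, so $\mathcal Y$ is a true martingale.

Next, $\E\exp(-\gamma^2\int_0^s|X|-\theta|X(s)|)=e^{-|\eta|v(s)}$, where $v'=\gamma^2-v^2$ and $v(0)=\theta$. Taking $\theta=0$ and $\theta\to\infty$ gives
\[
 \E\Big[e^{-\gamma^2\int_0^s|X|};\,\tau>s\Big]=e^{-|\eta|\gamma\tanh\gamma s}-e^{-|\eta|\gamma\coth\gamma s}=O(e^{-2\gamma s}).
\]
By the Cauchy--Schwarz inequality, both $\E[|\mathcal Y_s|;\tau>s]$ and $\E[|\mathcal Y_\tau|;s<\tau\le s+1]$ decay exponentially in $s$. Hence $\mathcal Y_\tau$ is integrable, and we may let $s\to\infty$ in $\E\,\mathcal Y_s=\mathcal Y_0$.
\end{proof}

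\section{The resolvent, moments and smoothed densities for general $\beta$}

\subsection{The resolvent}
We take $n=1$ and let $\eta\to0$, which calls for some control of Bessel bridges. Let $\mathbf b$ be a standard three-dimensional Brownian bridge on $[0,1]$ and let $\mathbf n$ be a unit vector. For $c\ge0$ put
\[
 R_c(u)=|c(1-u)\mathbf n+\mathbf b(u)|,\qquad H_c(u)=\frac12\int_0^u\frac{dv}{R_c(v)} .
\]
Then $R_c$ is a three-dimensional Bessel bridge from $c$ to $0$, and we may take $\ex=R_0$, $H=H_0$ \cite[Ch.~XI, XII]{RY}.

\begin{lemma}\label{Lbes}
There is an absolute constant $A$ such that $\|\sup R_c\|_q+\|H_c(1)\|_q\le A(c+\sqrt q)$ for all $q\ge1$. As $c\to0$, both $\sup|R_c-\ex|$ and $\sup|H_c-H|$ tend to $0$ in every $L^q$.
\end{lemma}

\begin{proof}
The statements about $R_c$ follow from $|R_c-\ex|\le c$ and the Gaussian tail of $\sup|\mathbf b|$. By It\^o's formula, $dR_c=dB+(1/R_c-R_c/(1-u))\,du$ for a Brownian motion $B$. Thus
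\[
 2H_c(1)=-c-B(1)+\int_0^1\frac{R_c(u)}{1-u}\,du .
\]
Since $\|R_c(u)\|_q\le c(1-u)+A\sqrt{q(1-u)}$, Minkowski's inequality gives the bound on $H_c(1)$.

For a centred isotropic Gaussian vector $G$ in $\mathbb R^3$, the mean of $|a+G|^{-2}$ is finite and is largest at $a=0$. So $\|1/R_c(u)\|_2\le A(u(1-u))^{-1/2}$ uniformly in $c$. It follows that $1/R_c(u)\to1/\ex(u)$ in $L^1$ for each $u\in(0,1)$, and by dominated convergence $\sup|H_c-H|\to0$ in $L^1$. The uniform moment bounds extend this to every $L^q$.
\end{proof}

\begin{theorem}\label{Tres}
Let $\mu>0$ and $y=\sqrt{x^2-4\mu}$. Then $W^{(0)}=(x-y)/2$, and for $l\ge1$
\begin{equation}\label{Wl}
 W^{(l)}(x)=y^{1-2l}\,\Phi_l(x/y),\qquad \Phi_l(t)=C_{l-1}\;\E\,\He_l\big(t\chi_{2l-1}Z_1-\tfrac12Q\,;\,Z_2\big).
\end{equation}
In particular \eqref{mainW} holds.
\end{theorem}

\begin{proof}
It suffices to take $x>2\sqrt\mu$. The value of $W^{(0)}$ is given by Lemma \ref{Lalg}. Since $W=x/2+\partial_\eta\Psi|_{\eta=0}$, for $l\ge1$ we have $W^{(l)}=\lim_{\eta\to0}\Psi^{(l)}/\eta$.

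In \eqref{FK} make the time change $t=\int_0^sX$, so that $ds=dt/X$. It turns $X$ into $\eta+\sqrt2B(t)$, stopped at its first zero $T$. The time $T$ has density $\eta e^{-\eta^2/4T}/(2\sqrt\pi\,T^{3/2})$. Given $T$, the path has the law of $\sqrt{2T}\,R_c(t/T)$ with $c=\eta/\sqrt{2T}$, and then $s=\sqrt{2T}\,H_c(t/T)$. Let $Z_{1,c}$ and $Z_{2,c}$ be defined by \eqref{Zdef} with $(R_c,H_c)$ in place of $(\ex,H)$. Expanding the square in \eqref{FK} gives
\begin{equation}\label{PsiT}
 \frac{\Psi}{\eta}=\int_0^\infty\frac{e^{-c^2/2}\,e^{-Ty^2/4}}{2\sqrt\pi\,T^{3/2}}\;\E\exp\Big(\frac{xT^{3/2}}{\sqrt2}Z_{1,c}-\frac{T^2}2Z_{2,c}-\frac T2Q\Big)\,dT .
\end{equation}

The part of degree $l$ is a finite sum over nonnegative integers $a,b,d$ with $a+2b+d=l$. The term $(a,b,d)$ contains $\E[Z_{1,c}^aZ_{2,c}^b]$ and the power $T^{l+(a-3)/2}$, which is integrable at $0$ because $l\ge1$. By Lemma \ref{Lbes}, $e^{-c^2/2}\E[Z_{1,c}^aZ_{2,c}^b]$ is bounded in $c$ and tends to $\E[Z_1^aZ_2^b]$ as $c\to0$. We may therefore let $\eta\to0$ under the integral. Integrating over $T$ then gives
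\begin{equation}\label{Wsum}
 W^{(l)}=\frac{4^{l-1}}{\sqrt\pi}\,y^{1-2l}\sum_{a+2b+d=l}\Gamma\Big(l+\frac{a-1}2\Big)\Big(\frac{\sqrt2\,x}{y}\Big)^a\omega_{abd},\qquad
 \omega_{abd}=\frac{(-\frac12)^b(-\frac12Q)^d\,\E[Z_1^aZ_2^b]}{a!\,b!\,d!}.
\end{equation}
Now use
\begin{equation}\label{chi}
 \E\chi_{2l-1}^a=2^{a/2}\,\frac{\Gamma(l+\frac{a-1}2)}{\Gamma(l-\frac12)},\qquad C_{l-1}=\frac{4^{l-1}\,\Gamma(l-\frac12)}{\sqrt\pi\;l!},
\end{equation}
together with the generating function of $\He_l$. This turns \eqref{Wsum} into \eqref{Wl}, and \eqref{mainW} follows from \eqref{dict}.
\end{proof}

\begin{remark}
We have $\E\int\ex=\E\int H=\sqrt{\pi/8}$ and $\E\chi_1=\sqrt{2/\pi}$. Hence $\Phi_1(t)=\frac12Q(t-1)$, which gives the known first correction $W_1^1=\frac h2(1/y-x/y^2)$.
\end{remark}

\subsection{Moments}

\begin{theorem}\label{Tmom}
For every $p\ge0$, as polynomials in $\mu,\ve_1,\ve_2$,
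\begin{equation}\label{mom}
 m_{2p}=C_p\;\E\,\He_{p+1}\big(\mu-\tfrac12Q+\chi_{2p+1}Z_1\,;\,Z_2\big).
\end{equation}
In particular \eqref{main} holds, and for $0\le l\le p+1$ the coefficient of $\mu^{p+1-l}$ in $m_{2p}$ is
\begin{equation}\label{coef}
 C_p\binom{p+1}{l}\,\E\,\He_l\big(\chi_{2p+1}Z_1-\tfrac12Q\,;\,Z_2\big).
\end{equation}
\end{theorem}

\begin{proof}
For $l=0$ the right side of \eqref{Wsum} equals $-y/2=W^{(0)}-x/2$, so \eqref{Wsum} gives the negative powers of $x$ correctly for all $l\ge0$. With $\sigma=l+(a-1)/2$ we have
\[
 \Gamma(\sigma)\,x^ay^{1-2l-a}=x^{1-2l}\sum_{k\ge0}\frac{\Gamma(\sigma+k)}{k!}\Big(\frac{4\mu}{x^2}\Big)^k .
\]
The coefficient of $x^{-2p-1}$ comes from $l+k=p+1$, and for these terms $\sigma+k=p+(a+1)/2$ does not depend on $l$. Summing over $l$ gives
\[
 m_{2p}=\frac{4^p}{\sqrt\pi}\sum_{a+2b+d+k=p+1}2^{a/2}\,\Gamma\Big(p+\frac{a+1}2\Big)\,\omega_{abd}\,\frac{\mu^k}{k!}.
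\]
By \eqref{chi} with $l=p+1$, this is \eqref{mom}. Formula \eqref{coef} follows from $\He_n(\mu+u;v)=\sum_l\binom nl\mu^{n-l}\He_l(u;v)$.
\end{proof}

\begin{remark}
Formula \eqref{coef} extends to all $l$ the cases $l\le6$ listed in \cite[Theorem 3]{WF}. For $l=1$ it gives
\[
 2^{2p-1}Q\Big(1-\frac{\Gamma(p+\frac12)}{\sqrt\pi\,p!}\Big),
\]
in agreement with that list. For fixed $l$ and $p\to\infty$, the mean in \eqref{coef} is $(2p)^{l/2}(\E Z_1^l+o(1))$. Thus $Z_2$ drops out at the soft edge.
\end{remark}

The moments can be summed to give a single formula for the Laplace transform of the density.

\begin{corollary}
Let $G_1,G_2$ be independent standard normal variables, independent of $\ex$. With $(\ve_1,\ve_2)=(2/\beta,-1)$ put $\Lambda=N+\frac12-\frac1\beta+|G_1|Z_1+iG_2\sqrt{Z_2}$. Then for all complex $t$,
\[
 \Big\langle\sum_{j=1}^Ne^{t\lambda_j}\Big\rangle=\E\Big[\Lambda\;{}_0F_2\big(\,;\tfrac12,2;\tfrac12t^2G_1^2\Lambda\big)\Big].
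\]
\end{corollary}

\begin{proof}
We have $\He_n(u;v)=\E(u+iG_2\sqrt v)^n$, and the law of $\chi_{2p+1}$ is that of $|G_1|$ weighted by $G_1^{2p}/(2p-1)!!$. So \eqref{main} reads
\[
 m_{2p}=\frac{2^p}{(p+1)!}\,\E\big[G_1^{2p}\Lambda^{p+1}\big].
\]
Multiply by $t^{2p}/(2p)!$ and sum over $p$. By Lemma \ref{Lbes}, $\E[G_1^{2p}|\Lambda|^{p+1}]\le(Ap)^{2p+1}$ for $p\ge1$ and some $A=A(N,\beta)$. Hence the sum may be taken inside the mean.
\end{proof}

\subsection{The form of the expansion and the smoothed densities}
We return to the notation \eqref{expn}. The next theorem contains Conjecture 1 of \cite{WF}.

\begin{theorem}\label{Tform}
For every $l\ge1$,
\[
 W_1^l(x)=\sum_{0\le 2j\le l}h^{l-2j}\Big[\frac{A_{l,j}(x)}{y^{3l-2}}+\frac{B_{l,j}(x)}{y^{3l-1}}\Big],
\]
where $A_{l,j}$ and $B_{l,j}$ are polynomials in $x$, independent of $h$, with the following properties.
\begin{enumerate}
\item If $2j<l$, then $A_{l,j}$ has degree exactly $l-1$, $B_{l,j}$ has degree exactly $l$, and each has the parity of its degree. Their leading coefficients are opposite. That of $B_{l,j}$ is $(-1)^l/2$ times the coefficient of $Q^{l-2j}S^j$ in $m_{2l-2}|_{\mu=Q}$.
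\item If $2j=l$, then $A_{l,j}=0$ and $B_{l,j}$ is even of degree exactly $l-2$.
\item As $x\to\infty$, $W_1^l=g\,\nu_l\,x^{-2l-1}+O(x^{-2l-3})$, with $\nu_l$ evaluated at $Q=-h$, $S=1$. This coefficient is nonzero unless $l$ is odd and $h=0$, in which case $W_1^l=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{Lpoly}, $W^{(l)}$ is symmetric in $\ve_1,\ve_2$. So $\Phi_l(t)=\sum_jQ^{l-2j}S^j\phi_j(t)$, where the $\phi_j$ are numerical polynomials of degree at most $l$. A monomial $t^a$ contributes to $W^{(l)}$ the term
\[
 \frac{x^ay^{l-a}}{y^{3l-1}}\quad(l-a\text{ even}),\qquad\qquad \frac{x^ay^{l-1-a}}{y^{3l-2}}\quad(l-a\text{ odd}).
\]
In both cases the numerator is a monic polynomial in $x$, of degree $l$ and $l-1$ respectively, and it has the parity of its degree. By \eqref{dict} this gives the stated form. The coefficients of $x^l$ in $B_{l,j}$ and of $x^{l-1}$ in $A_{l,j}$ are
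\[
 \tfrac12(-1)^l\big(\phi_j(1)+(-1)^l\phi_j(-1)\big)\qquad\text{and}\qquad\tfrac12(-1)^l\big(\phi_j(1)-(-1)^l\phi_j(-1)\big).
\]

Now compare \eqref{Wl} with \eqref{mom} for $p=l-1$, using $\He_l(-u;v)=(-1)^l\He_l(u;v)$. We obtain
\[
 \Phi_l(1)=m_{2l-2}\big|_{\mu=0}=0,\qquad(-1)^l\Phi_l(-1)=m_{2l-2}\big|_{\mu=Q}.
\]
This evaluates the two coefficients. By Lemma \ref{Lpoly}, $m_{2l-2}|_{\mu=Q}\ge Q\nu_{l-1}$ coefficientwise, and $Q\nu_{l-1}$ contains every monomial $Q^{l-2j}S^j$ with $2j<l$. This proves (1).

The polynomial $m_{2p}$ is homogeneous of degree $p+1$ and divisible by $\mu$. So its part of degree $l$ in $\ve_1,\ve_2$ vanishes for $p<l$ and equals $\mu\nu_l$ for $p=l$. For real $Q\neq0$ and $S=1$ all terms of $\nu_l$ have the same sign, and for $Q=0$ and even $l$ we have $\nu_l>0$. This proves (3).

Finally let $l$ be even and $Q=0$. Then $\Phi_l$ is even in $t$ by \eqref{Wl}, so $A_{l,l/2}=0$. By (3), the function $B_{l,l/2}/y^{3l-1}$ has exact order $x^{-2l-1}$ at infinity. This proves (2).
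\end{proof}

\begin{remark}
At $\mu=Q$ the moments $m_4$, $m_6$, $m_8$ are
\[
 10Q^3+QS,\qquad 74Q^4+23Q^2S,\qquad 706Q^5+445Q^3S+21QS^2 .
\]
Half of each coefficient agrees, up to the sign stated in (1), with the corresponding leading coefficient of $W_1^3$, $W_1^4$, $W_1^5$ in \cite[\S3.1]{WF}.
\end{remark}

\begin{remark}
The $l$-th smoothed density $\tilde\rho_{(1),l}$ of \cite{WF} is the distribution whose Stieltjes transform is $W_1^l$, so it too is determined by \eqref{mainW}. Taking boundary values gives, for $l\ge1$ and $|x|<2\sqrt g$,
\[
 \tilde\rho_{(1),l}(x)=\frac{(-1)^{l+1}}{\pi\,(4g-x^2)^{l-1/2}}\;\operatorname{Re}\,\Phi_l\Big(\frac{ix}{\sqrt{4g-x^2}}\Big).
\]
The terms supported at the endpoints come from the poles of the rational part $\sum_jh^{l-2j}(\cdots)$ of $W_1^l$, that is, from the terms of Theorem \ref{Tform} with an even power of $y$.
\end{remark}

\section{Duality and the special case $\beta=2$}

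Let $L(s)$ be the total local time of $\ex$ at level $s$, and let $\mathcal A(s)=\int_0^sL$. Jeulin's theorem \cite{Je} states that $u\mapsto\frac12L(\mathcal A^{-1}(u))$ is again a standard excursion. The function $H$ attached to this new excursion is $\mathcal A^{-1}$. Consequently, jointly in law for $k=1,2$,
\[
 Z_k=\int_0^\infty\big(\ve_1s+\tfrac12\ve_2L(s)\big)^kL(s)\,ds .
\]
In particular $Z_1$ has the law of $\ve_1\int\ex+\frac12\ve_2\int L^2$, which is the functional occurring in \cite{GS}. The parameters $\ve_1$ and $\ve_2$ play quite different roles here. Nevertheless the duality $\beta\leftrightarrow4/\beta$ of the moments forces a symmetry between them.

\begin{theorem}
For real $\ve_1,\ve_2$, the joint law of $(Z_1,Z_2)$ is unchanged when $\ve_1$ and $\ve_2$ are interchanged.
\end{theorem}

\begin{proof}
By Lemma \ref{Lpoly}, $W^{(l)}$ is symmetric in $\ve_1,\ve_2$. The functions $(x/y)^a$ are linearly independent, so \eqref{Wsum} shows that $\sum_{2b+d=l-a}\omega_{abd}$ is symmetric for each $l$ and $a$. Induction on $b$ shows that every moment $\E[Z_1^aZ_2^b]$ is symmetric. By Lemma \ref{Lbes}, $Z_1$ and $Z_2$ have finite exponential moments near the origin, so their joint law is determined by its moments.
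\end{proof}

At $\beta=2$, Gorin and Shkolnikov found that $Z_1$ is normal with mean $0$ and variance $\frac1{12}$ \cite[Corollary 2.15]{GS}. Pathwise proofs and further Gaussian identities are given in \cite{Ha,Ta}. We can determine the joint law with $Z_2$.

\begin{theorem}\label{TGUE}
Let $(\ve_1,\ve_2)=(1,-1)$, and let $b$ and $b'$ be independent standard Brownian bridges on $[0,1]$. Then $(Z_1,Z_2)$ has the same law as
\[
 (\tilde Z_1,\tilde Z_2)=\Big(\int_0^1b,\ \ \int_0^1b^2+\int_0^1\Big(b'-\int_0^1b'\Big)^2\Big).
\]
\end{theorem}

\begin{proof}
We use Mehler's formula and Watson's formula \cite{Wa}, in the forms
\[
 \E\,e^{-\frac{T^2}2\int(b-z)^2}=\Big(\frac T{\sinh T}\Big)^{1/2}e^{-z^2T\tanh(T/2)},\qquad
 \E\,e^{-\frac{T^2}2\int(b'-\int b')^2}=\frac{T/2}{\sinh(T/2)} .
\]
With $z=x/\sqrt{2T}$ and $\theta=\tanh(T/2)$ they give
\[
 F(T,x):=\frac{e^{-Tx^2/4}}{T^{3/2}}\;\E\exp\Big(\frac{xT^{3/2}}{\sqrt2}\tilde Z_1-\frac{T^2}2\tilde Z_2\Big)=f(T)\,e^{-x^2\theta/2},\qquad f(T)=\frac{1}{2\sinh(T/2)\sqrt{\sinh T}} .
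\]
Since $\theta'=(1-\theta^2)/2$ and $f'/f=-(\theta^2+3)/(4\theta)$, direct substitution shows that
\[
 F_{xxx}-4F_{xT}-x^2F_x+xF=0 .
\]
Write $F=\sum_lF_l$, where $F_l$ collects the moments $\E[\tilde Z_1^{j}\tilde Z_2^{k}]$ with $j+2k=l$. Only even $j$ occur. The term $F_l$ is multiplied by $\delta^{2l-3}$ under $(x,T)\mapsto(x/\delta,\delta^2T)$. So the equation splits as
\[
 \partial_x^3F_{l-2}-4\partial_T\partial_xF_l-x^2\partial_xF_l+xF_l=0 ,
\]
where terms with negative index are zero.

For half-integers $\sigma$, apply the linear map
\[
 x^jT^{\sigma-1}e^{-Tx^2/4}\ \longmapsto\ \frac{\Gamma(\sigma)}{2\sqrt\pi}\,x^j\Big(\frac4{y^2}\Big)^\sigma .
\]
It commutes with $x$ and $\partial_x$, and it turns $-\partial_T$ into multiplication by $\mu$. The image $U_l$ of $F_l$ is the right side of \eqref{Wsum} with $Q=0$ and with $\tilde Z_1,\tilde Z_2$ in place of $Z_1,Z_2$. Thus $U_0=-y/2$ and
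\begin{equation}\label{Urec}
 U_{l-2}'''-y^2U_l'+xU_l=0\qquad(l\ge1).
\end{equation}

At $\beta=2$ the resolvent satisfies $(g/N)^2W_1'''+(4g-x^2)W_1'+xW_1=2N$; see \cite{HT} or \cite[Theorem 4]{WF}. Hence the functions $W^{(l)}$ also satisfy \eqref{Urec}, and $W^{(0)}=U_0+x/2$. The solutions of $y^2U'=xU$ are the multiples of $y$, whereas $U_l$ and $W^{(l)}$ both tend to $0$ at infinity for $l\ge1$. By induction, $U_l=W^{(l)}$ for all $l\ge1$. Comparing powers of $x/y$ in \eqref{Wsum} shows that the two pairs have the same moments, and these determine the law as before.
\end{proof}

\begin{remark}
Theorem \ref{TGUE} gives $\E Z_1^2=\frac1{12}$, $\E Z_2=\frac14$, $\E[Z_1^2Z_2]=\frac3{80}$ and $\E Z_2^2=\frac7{80}$. With these values \eqref{main} returns the GUE moments $m_2=N^2$, $m_4=2N^3+N$ and $m_6=5N^4+10N^2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ao} K.~Aomoto, Jacobi polynomials associated with Selberg integrals, \emph{SIAM J. Math. Anal.} 18 (1987), 545--549.
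\bibitem{BG} G.~Borot and A.~Guionnet, Asymptotic expansion of $\beta$ matrix models in the one-cut regime, \emph{Comm. Math. Phys.} 317 (2013), 447--483.
\bibitem{BMS} A.~Brini, M.~Mari\~no and S.~Stevan, The uses of the refined matrix model recursion, \emph{J. Math. Phys.} 52 (2011), 052305.
\bibitem{Bu} T.~Buc-d'Alch\'e, Enumeration of maps with the Dumitriu--Edelman model, arXiv:2512.07753.
\bibitem{DE} I.~Dumitriu and A.~Edelman, Global spectrum fluctuations for the $\beta$-Hermite and $\beta$-Laguerre ensembles via matrix models, \emph{J. Math. Phys.} 47 (2006), 063302.
\bibitem{Fo} P.~J. Forrester, Recurrence equations for the computation of correlations in the $1/r^2$ quantum many-body system, \emph{J. Stat. Phys.} 72 (1993), 39--50.
\bibitem{FR} P.~J. Forrester and E.~M. Rains, A Fuchsian matrix differential equation for Selberg correlation integrals, arXiv:1011.1654.
\bibitem{GS} V.~Gorin and M.~Shkolnikov, Stochastic Airy semigroup through tridiagonal matrices, \emph{Ann. Probab.} 46 (2018), 2287--2344.
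\bibitem{GXZ} V.~Gorin, J.~Xu and L.~Zhang, Airy$_\beta$ line ensemble and its Laplace transform, arXiv:2411.10829.
\bibitem{GJ} I.~P. Goulden and D.~M. Jackson, Maps in locally orientable surfaces and integrals over real symmetric matrices, \emph{Canad. J. Math.} 49 (1997), 865--882.
\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, Asymptotic expansions for the Gaussian unitary ensemble, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 15 (2012), 1250003.
\bibitem{HZ} J.~Harer and D.~Zagier, The Euler characteristic of the moduli space of curves, \emph{Invent. Math.} 85 (1986), 457--485.
\bibitem{Ha} Y.~Hariya, A pathwise interpretation of the Gorin--Shkolnikov identity, arXiv:1603.04537.
\bibitem{Je} T.~Jeulin, Application de la th\'eorie du grossissement \`a l'\'etude des temps locaux browniens, in \emph{Grossissements de filtrations: exemples et applications}, Lecture Notes in Math. 1118, Springer, 1985.
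\bibitem{LC} M.~A. La Croix, \emph{The combinatorics of the Jack parameter and the genus series for topological maps}, Ph.D. thesis, University of Waterloo, 2009.
\bibitem{Le} M.~Ledoux, A recursion formula for the moments of the Gaussian orthogonal ensemble, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 754--769.
\bibitem{Ma} O.~Marchal, Elements of proof for conjectures of Witte and Forrester about the combinatorial structure of Gaussian beta ensembles, arXiv:1405.1182.
\bibitem{MMPS} A.~Mironov, A.~Morozov, A.~Popolitov and Sh.~Shakirov, Resolvents and Seiberg--Witten representation for Gaussian beta-ensemble, arXiv:1103.5470.
\bibitem{Ok} A.~Okounkov, Proof of a conjecture of Goulden and Jackson, \emph{Canad. J. Math.} 49 (1997), 883--886.
\bibitem{RF} A.~A. Rahman and P.~J. Forrester, Linear differential equations for the resolvents of the classical matrix ensembles, arXiv:1908.04963.
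\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.
\bibitem{Ta} W.~Tang, From Pitman's local times representation to the Gorin--Shkolnikov identity and beyond, arXiv:2606.10336.
\bibitem{Wa} G.~S. Watson, Goodness-of-fit tests on a circle, \emph{Biometrika} 48 (1961), 109--114.
\bibitem{WF} N.~S. Witte and P.~J. Forrester, Moments of the Gaussian $\beta$ ensembles and the large-$N$ expansion of the densities, \emph{J. Math. Phys.} 55 (2014), 083302; arXiv:1310.8498.
\bibitem{Xu} J.~Xu, Airy limit for the Jack processes and topological expansion, arXiv:2609.03532.
\end{thebibliography}

\end{document}
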